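\documentclass{article}
\usepackage[top=1in,bottom=1.1in,left=1in,right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Universality and Sharp Bounds for Convex Hulls of Finite Sets\\ in Spaces of Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong convergence theorems for compositions of firmly nonexpansive mappings rely on compactness, which in linear spaces is automatic for convex hulls of finite sets. We determine what is left of this fact under an upper curvature bound. Every bounded separable complete CAT$(0)$ space embeds isometrically in the closed convex hull of three points, and every compact one embeds in a compact such hull. For $N$ points we find how large the embedded space can be. Its radius can reach $1-\Theta(1/\log N)$ times that of the points in CAT$(0)$ spaces, and $\frac12\log\log N+O(1)$ in CAT$(-1)$ spaces, and no more. As a consequence, alternating projections between two triangles need not converge strongly. The upper bound in negative curvature also solves the Dirichlet problem at infinity on Cartan--Hadamard manifolds with curvature at most $-1$ and volume growth at most $\exp(Ce^{\alpha r})$, $\alpha<2$.
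\end{abstract}

\section{Introduction}

The cyclic projection method looks for a common point of finitely many closed convex sets by projecting onto them in turn. Ariza-Ruiz, L\'opez-Acedo and Nicolae~\cite{ALN} studied this method, and more generally compositions of firmly nonexpansive mappings, in geodesic spaces. In complete CAT$(0)$ spaces they obtained $\Delta$-convergence, and strong convergence when one of the sets is locally compact~\cite[Corollary 4.2]{ALN}. Some hypothesis of this kind is needed even in Hilbert spaces~\cite{Hun}. There, however, it holds for every set given as the convex hull of finitely many points. One would like to know what such a finite description is worth in a nonlinear space.

Gromov~\cite[6.B$_1$(f)]{Gro} asked whether the closed convex hull of a compact subset of a complete CAT$(0)$ space is compact; see also~\cite[Problem 3.3]{Bac}. Basso, Krifka and Soultanis~\cite{BKS} gave a counterexample in the wider class of spaces with a conical bicombing. In 2026 Goodwin~\cite{Goo} answered the question itself in the negative, and Lytchak~\cite{Lyt} simplified the construction. Three points suffice. Their examples are two-dimensional cones over metric graphs. This raises two questions: which spaces can be found inside the hull of a finite set, and is the size of such a hull subject to any general bound?

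The second question has a history in negative curvature. In a Cartan--Hadamard manifold of pinched negative curvature, the hull of a set stays within bounded distance of the geodesics joining its points, by work of Anderson~\cite{And} and Bowditch~\cite{Bow}. Together with a criterion of Choi~\cite{Cho}, Anderson's construction solves the Dirichlet problem at infinity. Ancona~\cite{Anc} showed that both conclusions fail under the sole assumption that the curvature is at most $-1$. The sufficient conditions known to us all bound the curvature from below. Borb\'ely~\cite{Bor} allowed sectional curvature $-Ce^{\beta r}$ with $\beta<1/3$, where $r$ is the distance from a base point. Hsu~\cite{Hsu} and Ripoll and Telichevesky~\cite{RT} reached lower bounds just short of $-e^{2r}$ for the Ricci and the sectional curvature, respectively.

In this paper we answer both questions. In Section~\ref{sec:emb} we prove that a complete CAT$(0)$ space embeds isometrically in the closed convex hull of three points if and only if it is bounded and separable (Theorem~\ref{thm:univ}). If the space is compact, the hull can be taken compact (Theorem~\ref{thm:compact}). So the hull of three points may contain the unit ball of $\ell_2$. It follows that every orbit of a projection method for bounded separable convex sets is also an orbit for triangles. We also answer a question from~\cite{BKS}.

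Section~\ref{sec:bounds} contains the matching positive results. We prove inequalities for the hull of $N$ points that hold in every CAT$(0)$ space and in every CAT$(-1)$ space. In the second case the hull lies within distance $\frac12\log\log N+C$ of the geodesics joining the points, where $C$ is an absolute constant. These inequalities show that the embedding theorem has the optimal dependence on $N$ (Theorem~\ref{thm:sharp}). They also give convexity at infinity under a condition on volume growth alone, which covers the case $\Ric\ge-Ce^{\beta r}$ for all $\beta<4$ (Corollary~\ref{cor:dir}).

The use of cones over graphs of large girth is due to Goodwin~\cite{Goo} and Lytchak~\cite{Lyt}. Angles that are square summable but not summable appear earlier in Monod's rose~\cite{Mon}. Our Lemma~\ref{lem:graph} is a quantitative variant of these constructions, proved by a greedy argument in the manner of Erd\H os and Sachs~\cite{ES}. The new ingredients are a way of attaching an arbitrary space to such a cone, and convex functions obtained by smoothing a minimum of distance functions. The smoothing itself is the familiar log-sum-exp device.

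\section{Preliminaries}

\subsection{Some Notions on CAT$(\kappa)$ Spaces}

Throughout, $\kappa\in\{0,-1\}$ and $M^2_\kappa$ is the Euclidean or the hyperbolic plane. Our reference is~\cite{BH}. We write $B(o,r)$ for a closed ball, $[x,y]$ for a geodesic segment and $P_C$ for the metric projection onto a closed convex set $C$. The notation $Z\subseteq X$ for two spaces means that $Z$ is isometrically embedded in $X$. If both are complete CAT$(\kappa)$ spaces, then $Z$ is closed and convex in $X$.

For $A\subseteq X$, let $G(A)$ be the union of the segments with endpoints in $A$, and let $G^n$ be the $n$-th iterate of $G$. The closed convex hull $\cconv A$ is the closure of $\bigcup_nG^n(A)$. In particular, it is bounded and separable when $A$ is finite. By a {\it triangle} we mean the closed convex hull of at most three points. A set $Q$ is {\it star-shaped} about $o$ if $[o,p]\subseteq Q$ for every $p\in Q$.

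If $m$ is the midpoint of $[x,y]$ in a CAT$(0)$ space, then for every point $o$,
\begin{equation}\label{eq:CN}
d(o,m)^2\le\tfrac12d(o,x)^2+\tfrac12d(o,y)^2-\tfrac14d(x,y)^2.
\end{equation}
In a CAT$(-1)$ space, comparison with $M^2_{-1}$ shows that $u=\cosh d(\cdot,p)$ satisfies $u''\ge u$, in the sense of distributions, along every unit speed geodesic. These spaces are also Gromov hyperbolic~\cite[III.H.1]{BH}. With $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$, there is an absolute constant $\delta_0$ such that
\begin{equation}\label{eq:hyp}
(y|z)_x\ge\dist(x,[y,z])-\delta_0,\qquad (y|z)_x\ge\min\{(y|o)_x,(o|z)_x\}-\delta_0.
\end{equation}

Put $\tau(r)=r$ if $\kappa=0$ and $\tau(r)=\tanh r$ if $\kappa=-1$. An isosceles triangle in $M^2_\kappa$ with legs $r$ and apex angle $2\delta<\pi$ has altitude $s$ given by
\begin{equation}\label{eq:alt}
\tau(s)=\tau(r)\cos\delta.
\end{equation}

\subsection{Gluing, Cones and Limits}

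We use four standard tools.

{\it Reshetnyak's theorem}~\cite[II.11.1]{BH}. Gluing two complete CAT$(\kappa)$ spaces along isometric closed convex subsets gives a complete CAT$(\kappa)$ space in which both are isometrically embedded.

{\it The Cartan--Hadamard theorem}~\cite[II.4.1 and II.1.4]{BH}. A complete, simply connected length space that is locally CAT$(\kappa)$ is CAT$(\kappa)$. In such a space every local geodesic is a geodesic.

{\it Berestovskii's theorem}~\cite[II.3.14]{BH}. Let $\Sigma$ be a finite metric graph, possibly disconnected, with no cycle shorter than $2\pi$. Then the $\kappa$-cone over $\Sigma$ is a complete CAT$(\kappa)$ space. This cone consists of a ray for each vertex and a sector of $M^2_\kappa$ for each edge, with angle equal to the length of the edge. We denote by $(r,v)$ the point at distance $r$ from the tip in the direction $v$. The cone over a geodesic of $\Sigma$ shorter than $\pi$ is a convex sector. Two rays whose directions are at distance at least $\pi$ form a geodesic.

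{\it Ultralimits}~\cite[I.5 and II.3.10]{BH}. An ultralimit $X$ of pointed CAT$(\kappa)$ spaces $X_m$ is a complete CAT$(\kappa)$ space. If all $X_m$ contain a fixed space $Z$ and the base point lies in $Z$, then $Z\subseteq X$. If the $X_m$ are uniformly totally bounded and have bounded diameters, then $X$ is compact. Let $A_m\subseteq X_m$ be sets of at most $N$ points at bounded distance from the base point, and let $A$ be their limit. Since limits of geodesics are geodesics, for every fixed $n$ we have
\begin{equation}\label{eq:ultra}
x_m\in G^n(A_m)\text{ for all large }m\quad\Longrightarrow\quad\lim x_m\in G^n(A).
\end{equation}

\section{Embedding Results}\label{sec:emb}

We begin with the graphs on which the construction is based.

\begin{definition}
A metric graph is {\it generated by $N$ vertices} if its vertices are arranged in a sequence with the following properties. At most $N$ of them are called {\it initial}, and these come first. Every other vertex $v$ is joined to two distinct earlier vertices $v',v''$, its {\it parents}, by edges of the same length $\delta(v)\in(0,\pi/2)$. There are no further edges. The {\it weight} $w$ equals $1$ on the initial vertices, and otherwise
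\[
w(v)=\min\{w(v'),w(v'')\}\cos\delta(v).
\]
\end{definition}

\begin{lemma}\label{lem:graph}
There are an absolute constant $C$ and numbers $c_N\in(0,1]$ with $c_N\ge1-C/\log N$ such that the following holds. For every $N\ge3$ there is a graph $\Sigma$, generated by $N$ vertices, that has no cycle shorter than $2\pi$, has all weights at least $c_N$, and contains infinitely many vertices at mutual distances at least $2\pi$.
\end{lemma}

\begin{proof}
Suppose first that $N\ge2^{17}$, and put $k=\lfloor\log_2N\rfloor$. We build layers $L_t$ with $2^t$ vertices, for $t\ge k$. The layer $L_k$ is initial. Each vertex of $L_{t+1}$ has its parents in $L_t$ and has $\delta=8\pi/t<\pi/2$. We add the vertices one at a time and give no vertex more than eight children.

When a vertex of $L_{t+1}$ is to be added, fewer than $2^{t+2}$ edges join $L_t$ to $L_{t+1}$. Hence more than $2^{t-1}$ vertices of $L_t$ have fewer than eight children. Let $v'$ be one of them. All degrees are at most $10$ and all edges so far have length at least $8\pi/t$. So at most $11^{t/4}\le2^{t-1}$ vertices are at distance less than $2\pi$ from $v'$. We can therefore choose $v''\in L_t$ with fewer than eight children and with $d(v',v'')\ge2\pi$. Taking $v',v''$ as parents creates no cycle shorter than $2\pi$.

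A path from $L_s$ to $L_t$, $s<t$, has length at least $\sum_{j=s}^{t-1}8\pi/j$. Since the harmonic series diverges, there is an infinite $2\pi$-separated set of vertices. All weights are at least
\[
\prod_{t\ge k}\cos\frac{8\pi}t\ge1-\frac{32\pi^2}{k-1},
\]
and the product is positive.

It remains to treat $N=3$, which covers all $N<2^{17}$ after enlarging $C$. Take vertices $p_{j,i}$ and $q_{j,i}$, where $j\ge0$ and $i\in\mathbb Z/3$. The $p_{0,i}$ are initial. The parents of $q_{j,i}$ are $p_{j,i+1}$ and $p_{j,i+2}$, and the parents of $p_{j+1,i}$ are $p_{j,i}$ and $q_{j,i}$. All edges have length $2\pi/5$. The two parents of a vertex are never adjacent, and they have no other common neighbor. By looking at the last vertex of a cycle we see that every cycle has at least five edges.

An edge changes $j$ by at most one. So the vertices $p_{5l,0}$, $0\le l<2^{17}$, are at mutual distances at least $2\pi$. Keep the finite part $j\le5\cdot2^{17}$, and identify these $2^{17}$ vertices with the initial layer of the graph built above for $k=17$. A cycle that uses edges of both parts contains a path in the finite part between two distinct identified vertices, so its length is at least $2\pi$. The weights are bounded below by a positive constant, and the estimate for paths between layers is unchanged.
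\end{proof}

For the rest of the paper we put $\gamma_N=c_N\cos(1/N)$. Then $\gamma_N>0$ and, after enlarging $C$,
\begin{equation}\label{eq:gamma}
\gamma_N\ge1-\frac C{\log N}.
\end{equation}

The next result is the main step. It cannot be obtained by gluing along a convex subset, since the hull of the generating points would then stay in the piece that contains them. We glue along a nonconvex union of segments and check the curvature locally.

\begin{proposition}\label{prop:glue}
For every $N\ge3$ there are integers $n_1,n_2,\dots$ and $M_1,M_2,\dots$ with the following property. Let $Z$ be a complete CAT$(\kappa)$ space, let $o,z_1,\dots,z_m\in Z$, and let $\eps,R>0$ satisfy
\[
\tau\big(d(o,z_i)+\eps\big)\le\gamma_N\,\tau(R),\qquad i=1,\dots,m.
\]
Then there are a complete CAT$(\kappa)$ space $X\supseteq Z$ and a set $A\subseteq B(o,R+\eps)$ of at most $N$ points of $X$ such that
\begin{itemize}
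\item[(i)] $z_i\in G^{n_i}(A)$ for $i=1,\dots,m$;
\item[(ii)] $X\setminus Z$ lies in $B(o,R+\eps)$ and is covered by $M_m$ nonexpansive images of subsets of a disc of radius $R$ in $M^2_\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: the space.} Let $\Sigma$ be given by Lemma~\ref{lem:graph}, and fix $2\pi$-separated vertices $a_0,b_0,a_1,b_1,\dots$ in it. Let $\Sigma_m$ be the subgraph spanned by the shortest initial part of the sequence of vertices that contains the initial vertices and $a_0,b_0,\dots,a_m,b_m$. Let $Y$ be the ball of radius $R$ about the tip in the $\kappa$-cone over $\Sigma_m$.

Attach to $Z$ at $o$ a segment $[y,o]$ of length $\eps$, and put $s_i=d(y,z_i)=d(o,z_i)+\eps$. Let $\Delta_i\subseteq M^2_\kappa$ be the solid isosceles triangle with apex angle $2/N$ and altitude $s_i$. By \eqref{eq:alt} and the hypothesis, it exists and the length $r_i$ of its legs satisfies
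\begin{equation}\label{eq:ri}
\tau(r_i)\le c_N\tau(R).
\end{equation}
Glue each $\Delta_i$ along its altitude to $[y,z_i]$, with the apex at $y$. By Reshetnyak's theorem the result is a complete CAT$(\kappa)$ space $W$.

Now identify the two legs of $\Delta_i$ with the segments of $Y$ from the tip to $(r_i,a_i)$ and to $(r_i,b_i)$, for $1\le i\le m$. Call the resulting space $X$ and the $2m$ identified segments $\sigma_1,\dots,\sigma_{2m}$. In $W$, as in $Y$, these segments meet only at their common endpoint, which we still denote by $y$. The distance in $X$ is the infimum of the lengths of {\it chains}, that is, of finite concatenations of segments each lying in $W$ or in $Y$. The distances from $y$ in $W$ and in $Y$ agree on the $\sigma_j$. Hence they define a $1$-Lipschitz function $\rho$ on $X$, and the segments of $W$ or $Y$ that start at $y$ are geodesics of $X$.

{\it Step 2: the space near $y$.} Let $\Gamma$ be the graph obtained from $\Sigma_m$ by adding one vertex and joining it to $a_i$ and $b_i$, $1\le i\le m$, by edges of length $1/N$. A cycle through the new vertex contains a path in $\Sigma_m$ between two of the separated vertices. So $\Gamma$ has no cycle shorter than $2\pi$. In the same way, $a_0$ and $b_0$ are at distance at least $2\pi$ in $\Gamma$.

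All the segments $[y,z_i]$ begin with $[y,o]$. Therefore $\{\rho\le\eps\}$ is assembled from the same sectors, in the same way, as the ball of radius $\eps$ in the $\kappa$-cone over $\Gamma$. Two points of $\{\rho<\eps/2\}$ are joined by a chain shorter than $\eps$, and any such chain stays in $\{\rho<\eps\}$. Thus $\{\rho<\eps/2\}$ is isometric to an open ball in this cone, which is CAT$(\kappa)$.

{\it Step 3: the space away from $y$.} The sets $\sigma_j\cap\{\rho\ge\eps/8\}$ are compact and pairwise disjoint. Choose $\beta\in(0,\eps/8)$ smaller than all their mutual distances, both in $W$ and in $Y$. Let $\rho(x)\ge\eps/4$, and consider the chains that start at $x$ and are shorter than $\beta/2$. They stay in $\{\rho>\eps/8\}$, and all of them together meet at most one $\sigma_j$. Indeed, otherwise two different $\sigma_j$ would be joined in this region by a path shorter than $\beta$ lying in $W$ or in $Y$.

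It follows that the ball of radius $\beta/8$ about $x$ is isometric to the corresponding ball in the space obtained by gluing $W$ and $Y$ along a single $\sigma_j$. By Reshetnyak's theorem, that space is complete and CAT$(\kappa)$, and it contains $W$ and $Y$ isometrically.

{\it Step 4: $X$ is CAT$(\kappa)$.} By Steps 2 and 3, $X$ is a length space in which all balls of some fixed radius are complete and CAT$(\kappa)$. Hence $X$ is complete. The geodesic contractions of $W$ and $Y$ to $y$ are nonexpansive at each time and agree on the $\sigma_j$, so $X$ is contractible. By the Cartan--Hadamard theorem, $X$ is CAT$(\kappa)$.

By Step 3, a geodesic of $W$ or $Y$ that avoids $y$ is a local geodesic of $X$, and hence a geodesic of $X$. In particular, $Z\subseteq X$, and the base of $\Delta_i$ is a geodesic of $X$. Thus
\begin{equation}\label{eq:mid}
z_i\text{ is the midpoint in $X$ of }(r_i,a_i)\text{ and }(r_i,b_i).
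\end{equation}
By Step 2, the radial segments over $a_0$ and $b_0$ also form a geodesic of $X$.

{\it Step 5: the hull.} Let $A=\{(R,v):v\text{ initial}\}$. If $v$ has parents $v',v''$, then the path $v'vv''$ is shorter than $\pi$, so it is a geodesic of $\Sigma_m$. For $r',r''>0$, the segment of $Y$ from $(r',v')$ to $(r'',v'')$ therefore avoids $y$ and crosses the ray over $v$. It is a geodesic of $X$ by Step 4. By induction, $G^l(A)$ contains a point $(r,v)$ with $r>0$ for each of the first $l$ vertices $v$. Applying this to $a_0$ and $b_0$, we get $y\in G^{n_0}(A)$, where $n_0$ depends only on $N$.

We claim that if $v$ is the $l$-th vertex, then
\[
(r,v)\in G^{n_0+l}(A)\quad\text{whenever}\quad\tau(r)\le w(v)\tau(R).
\]
For an initial vertex this holds because $(r,v)$ lies between $y$ and $(R,v)$. For any other vertex and $r>0$, \eqref{eq:alt} shows that $(r,v)$ is the midpoint of $(r',v')$ and $(r',v'')$, where $\tau(r')=\tau(r)/\cos\delta(v)$. The claim follows by induction from the definition of $w$.

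Since $w\ge c_N$, the claim, \eqref{eq:ri} and \eqref{eq:mid} give (i), with $n_i$ depending only on $N$ and $i$. For (ii), note that $X\setminus Z$ is covered by the triangles $\Delta_i$ and by the sectors and radial segments that make up $Y$. Their number depends only on $N$ and $m$, and they all lie in $B(y,R)$.
\end{proof}

\begin{theorem}\label{thm:univ}
Let $Z=B(o,r)$ be a separable complete CAT$(\kappa)$ space. Let $N\ge3$ and $R>0$ satisfy $\tau(r)<\gamma_N\tau(R)$. Then there are a complete CAT$(\kappa)$ space $X\supseteq Z$ and a set $A\subseteq B(o,R)$ of at most $N$ points of $X$ such that $X=\cconv A$.

In particular, a complete CAT$(0)$ space embeds isometrically in a triangle of a complete CAT$(0)$ space if and only if it is bounded and separable.
\end{theorem}

\begin{proof}
Let $(z_i)$ be a dense sequence in $Z$. Choose $\eps_m\to0$, $\eps_m>0$, with $\tau(r+\eps_m)\le\gamma_N\tau(R)$. Proposition~\ref{prop:glue}, applied to $z_1,\dots,z_m$ and $\eps_m$, gives spaces $X_m$ and sets $A_m$. Pass to an ultralimit based at $o$. It contains $Z$, and the limit $A$ of the $A_m$ lies in $B(o,R)$. The numbers $n_i$ do not depend on $m$, so \eqref{eq:ultra} gives $z_i\in G^{n_i}(A)$ for every $i$. Hence $X=\cconv A$ contains $Z$. When $\kappa=0$, the hypothesis holds with $N=3$ for all large $R$.
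\end{proof}

The hull obtained in this way need not be compact even if $Z$ is. Using the construction at all scales, we can preserve compactness.

\begin{theorem}\label{thm:compact}
Every compact CAT$(0)$ space embeds isometrically in a compact CAT$(0)$ space that is the closed convex hull of three points.
\end{theorem}

\begin{proof}
After scaling we may assume that $Z=B(o,1)$. Put $\Lambda=1+3/\gamma_3$ and $t_k=\Lambda^{-k}$. Let $E_k$ be a finite $t_k$-net in $Z$, with $E_0=\{o\}$. We regard the $E_k$ as disjoint index sets. To each $e'\in E_{k+1}$ assign a predecessor $e\in E_k$ with $d(e,e')\le t_k$.

Fix $K$. We enlarge $Z$ in finitely many steps, and define sets $A_e\subseteq B(e,\Lambda t_k)$ of at most three points for $e\in E_k$, $k\le K$. For $e\in E_K$ put $A_e=\{e\}$. Then, for $k=K-1,\dots,0$ and for each $e\in E_k$ in turn, apply Proposition~\ref{prop:glue} to the current space with center $e$, with $N=3$, $\eps=t_k$ and $R=3t_k/\gamma_3$. As the points $z_i$ take $e$ and the points of all $A_{e'}$ for which $e$ is the predecessor of $e'$. These lie within $t_k+\Lambda t_{k+1}=2t_k$ of $e$, so the proposition applies. Let $A_e$ be the set it produces. Denote the final space by $X_K$ and the set attached to $o\in E_0$ by $A^K$.

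Each application at level $k$ involves at most $1+3|E_{k+1}|$ points, a bound independent of $K$. By (i), for each $k$ there is an $n$ such that $E_k\subseteq G^n(A^K)$ for all $K>k$. By (ii), the points added at levels $k$ and higher lie within $\Lambda t_k$ of $Z$. Those added at lower levels are covered by boundedly many nonexpansive images of subsets of a fixed disc. So the spaces $X_K$ are uniformly totally bounded and have bounded diameters. Their ultralimit is compact and contains $Z$. By \eqref{eq:ultra}, the hull of the limit of the $A^K$ contains every $E_k$, and hence $Z$.
\end{proof}

We turn to projection methods.

\begin{corollary}\label{cor:proj}
Let $C_1,\dots,C_r$ be nonempty, bounded, separable, closed and convex subsets of a complete CAT$(0)$ space $Z$. Then there are a complete CAT$(0)$ space $X\supseteq Z$ and triangles $D_1,\dots,D_r\subseteq X$ such that $D_i\cap D_j=C_i\cap C_j$ for $i\ne j$, and $P_{D_i}=P_{C_i}$ on $Z$.

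In particular, there are two triangles with exactly one common point for which the alternating projection method $\Delta$-converges but does not converge strongly.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:univ}, each $C_i$ lies in a triangle $D_i$. Glue $D_i$ to $Z$ along $C_i$, for every $i$. A path from $z\in Z$ to $D_i$ must meet $C_i$. So $\dist(z,D_i)=\dist(z,C_i)$, and $P_{D_i}z=P_{C_i}z$.

Hundal~\cite{Hun} constructed two closed convex sets in $\ell_2$ with intersection $\{0\}$ and a starting point $x_0$ for which alternating projections do not converge in norm. The orbit lies in $B(0,\|x_0\|)$, so it does not change if we intersect both sets with this ball. Now apply the first part. The $\Delta$-convergence follows from~\cite[Corollary 4.2]{ALN}.
\end{proof}

Thus the local compactness assumed in~\cite[Corollary 4.2]{ALN} cannot be replaced by the assumption that all the sets are spanned by finitely many points.

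In~\cite{BKS} a space with a conical bicombing is constructed that is the hull of $n$ points and has the following property: for every $n$-point subset of a complete CAT$(0)$ space, it admits a Lipschitz map onto a convex set containing that subset. The authors ask whether a complete CAT$(0)$ space can have this property. The answer is positive, in a stronger form.

\begin{corollary}
There is a complete CAT$(0)$ space $X$, the closed convex hull of three points, such that every bounded separable complete CAT$(0)$ space is a Lipschitz image of $X$.
\end{corollary}

\begin{proof}
Let $T$ be the completion of the rooted tree in which every vertex of depth $n\ge0$ has countably many children, joined to it by edges of length $2^{-n}$. By Theorem~\ref{thm:univ}, $T$ lies in a triangle $X$, and $P_T$ maps $X$ nonexpansively onto $T$.

Let $Z$ be a separable complete CAT$(0)$ space of diameter $D<\infty$. Define $F:T\to Z$ by sending the root anywhere, the children of a vertex $v$ of depth $n$ to a dense subset of $B(F(v),2^{-n}D)$, and edges to geodesics. Then $F$ is $D$-Lipschitz and extends to the completion. Given $z\in Z$, we can choose inductively a branch whose vertex of depth $n$ is mapped into $B(z,2^{-n}D)$. Its limit is mapped to $z$.
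\end{proof}

\section{Bounds on Convex Hulls}\label{sec:bounds}

The function $\dist(\cdot,A)$ is a minimum of convex functions, but it is not convex. The results of this section come from smoothing the minimum, so that the loss of convexity is small enough to be compensated by the curvature bound.

\begin{theorem}\label{thm:cat0}
Let $X$ be a CAT$(0)$ space and let $A\subseteq B(o,R)$ consist of at most $N$ points, $N\ge2$. Then every $x\in\cconv A$ satisfies
\[
\dist(x,A)^2\le2\log N\,\big(R^2-d(o,x)^2\big).
\]
\end{theorem}

\begin{proof}
For $\lambda>0$ put
\[
L(x)=\log\sum_{a\in A}e^{-\lambda d(x,a)},\qquad\Phi(x)=\frac\lambda2d(o,x)^2-\frac{L(x)}\lambda.
\]
Let $m$ be the midpoint of $[x,y]$ and let $s=d(x,y)/2$. Since $d(\cdot,a)$ is convex and $1$-Lipschitz,
\[
\tfrac12\big(e^{-\lambda d(x,a)}+e^{-\lambda d(y,a)}\big)\le e^{-\lambda d(m,a)}\cosh(\lambda s)\le e^{-\lambda d(m,a)}e^{\lambda^2s^2/2}.
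\]
Summing over $a$ and using the inequality of arithmetic and geometric means, we get
\[
\tfrac12\big(L(x)+L(y)\big)\le L(m)+\tfrac12\lambda^2s^2.
\]
Together with \eqref{eq:CN}, this shows that the continuous function $\Phi$ is convex. On $A$ we have $L\ge0$. So $\Phi\le\lambda R^2/2$ on $A$, and hence on $\cconv A$. Since $L(x)\le\log N-\lambda\dist(x,A)$, for $x\in\cconv A$ we obtain
\[
\dist(x,A)\le\frac{\log N}\lambda+\frac\lambda2\big(R^2-d(o,x)^2\big).
\]
It remains to take the infimum over $\lambda$.
\end{proof}

In negative curvature we exploit the fact that a star-shaped set at distance $f$ is seen under an angle of order $e^{-f}$. We let the smoothing parameter vary from point to point, because this is needed for unbounded sets.

\begin{theorem}\label{thm:cat1}
For every $\eta\in(0,1]$ there is a constant $C(\eta)$ with the following property. Let $X$ be a CAT$(-1)$ space, let $Q\subseteq X$ be star-shaped about $o$, and let $P\subseteq Q$ be a finite set with $\dist(\cdot,P)\le1$ on $Q$. Suppose that numbers $\lambda_p\ge1$, $p\in P$, satisfy for every $p'\in P$
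\begin{align}
&\lambda_p\le e^{2(1-\eta)d(p,p')}\lambda_{p'}\quad\text{for all }p\in P,\label{eq:a}\\
&\sum_{p\in P}\exp\Big(-\lambda_p\big(1+\tfrac\eta2d(p,p')\big)\Big)\le1.\label{eq:b}
\end{align}
Then
\[
\cconv Q\subseteq\bigcup_{p\in P}B\big(p,\tfrac12\log\lambda_p+C(\eta)\big).
\]
\end{theorem}

\begin{proof}
Put $h_p=\log\cosh d(\cdot,p)-\frac12\log\lambda_p$. Define $g:X\to\mathbb R$ by the equation
\begin{equation}\label{eq:g}
\sum_{p\in P}e_p=1,\qquad\text{where}\quad e_p=\exp\big(-\lambda_p(h_p-g)\big).
\end{equation}
The sum is strictly increasing in $g$. So $g$ is a well-defined smooth function of the $h_p$, and $g\le\min_ph_p$. Put $q_p=\lambda_pe_p/\sum_{p'}\lambda_{p'}e_{p'}$. These weights add up to $1$, and $q_p\le\lambda_pe_p$. We shall prove that a suitable sublevel set of $g$ is convex.

{\it Step 1: the size of $g$.} Fix $x\in X$, let $f=\dist(x,Q)$, and let $p_0$ be a point of $P$ nearest to $x$. Then $f\le d(x,p_0)\le f+1$. The segments $[o,p]$ lie in $Q$, so \eqref{eq:hyp} gives $(p|p_0)_x\ge f-2\delta_0$. Hence
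\[
d(x,p)\ge d(x,p_0)+d(p,p_0)-2-4\delta_0.
\]
Using \eqref{eq:a} and $t-\log2\le\log\cosh t\le t$, we obtain at $x$
\begin{equation}\label{eq:hp}
h_p\ge h_{p_0}+\eta\,d(p,p_0)-C_1,\qquad C_1=2+4\delta_0+\log2.
\end{equation}
If $g$ is replaced by $h_{p_0}-C_1-1$, the sum in \eqref{eq:g} is at most $1$, by \eqref{eq:hp} and \eqref{eq:b}. Therefore
\begin{equation}\label{eq:size}
h_{p_0}-C_1-1\le g\le h_{p_0}\le f+1-\tfrac12\log\lambda_{p_0}.
\end{equation}

{\it Step 2: the average of the $\lambda_p$.} Let $\ell=(2C_1+6)/\eta$. If $d(p,p_0)\le\ell$, then $\lambda_p\le e^{2\ell}\lambda_{p_0}$ by \eqref{eq:a}. If $d(p,p_0)>\ell$, then \eqref{eq:hp} and \eqref{eq:size} give $h_p-g\ge3+\frac\eta2d(p,p_0)$. Since $\lambda_p^2e^{-2\lambda_p}\le1$, in this case
\[
q_p\lambda_p\le\lambda_p^2e_p\le\exp\Big(-\lambda_p\big(1+\tfrac\eta2d(p,p_0)\big)\Big).
\]
By \eqref{eq:b}, it follows that
\begin{equation}\label{eq:avg}
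\sum_pq_p\lambda_p\le C_2\lambda_{p_0},\qquad C_2=e^{2\ell}+1.
\end{equation}

{\it Step 3: first derivatives.} Suppose $f>0$. Primes will denote right derivatives along a unit speed geodesic through $x$. In a comparison triangle for $x,o,p$, the side opposite to $x$ is at distance at least $f$ from $x$. It therefore lies in a half-plane at distance at least $f$, which is seen under an angle of at most $4\arctan e^{-f}$. So $\angle_x(o,p)\le4e^{-f}$. The first variation formula~\cite[II.3.6]{BH} then gives $|d(\cdot,p)'-d(\cdot,o)'|\le4e^{-f}$. Also $h_p'=\tanh d(x,p)\cdot d(\cdot,p)'$ and $1-\tanh d(x,p)\le2e^{-f}$. Thus every $h_p'$ is within $6e^{-f}$ of $d(\cdot,o)'$. Differentiating \eqref{eq:g}, we get $g'=\sum_pq_ph_p'$. Hence
\begin{equation}\label{eq:align}
|h_p'-g'|\le12e^{-f}\quad\text{for all }p\in P.
\end{equation}

{\it Step 4: convexity.} Along a geodesic, each $h_p'$ has locally bounded variation, and $h_p''\ge1-(h_p')^2$ as measures, because $u''\ge u$ for $u=\cosh d(\cdot,p)$. The weights $q_p$ are locally Lipschitz, so the product rule applies to $g'=\sum_pq_ph_p'$. It yields
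\[
g''=\sum_pq_ph_p''-\sum_pq_p\lambda_p(h_p'-g')^2.
\]
We have $\sum_pq_p(h_p')^2=(g')^2+\sum_pq_p(h_p'-g')^2$. So, where $f>0$, \eqref{eq:avg}, \eqref{eq:align} and \eqref{eq:size} give
\[
g''+(g')^2\ge1-\sum_pq_p(1+\lambda_p)(h_p'-g')^2\ge1-288\,C_2\lambda_{p_0}e^{-2f}\ge1-288\,C_2e^{2-2g}.
\]
Put $g_0=1+\frac12\log(288C_2)$. Where $g>g_0$ we have $f>0$ by \eqref{eq:size}, and the right-hand side is nonnegative. Thus $e^g$ is convex on every geodesic interval on which $g>g_0$. It follows that the closed set $\{g\le g_0\}$ is convex. It contains $Q$, since $g\le1$ on $Q$ by \eqref{eq:size}.

Finally, if $g(x)\le g_0$, then \eqref{eq:size} gives
\[
d(x,p_0)\le h_{p_0}+\tfrac12\log\lambda_{p_0}+\log2\le\tfrac12\log\lambda_{p_0}+g_0+C_1+1+\log2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:loglog}
There is an absolute constant $C$ such that, for any points $a_1,\dots,a_N$ of a CAT$(-1)$ space, $N\ge3$, the set $\cconv\{a_1,\dots,a_N\}$ lies within distance $\frac12\log\log N+C$ of $\bigcup_i[a_1,a_i]$.
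\end{corollary}

\begin{proof}
Let $Q=\bigcup_i[a_1,a_i]$, and let $P$ consist of the points of $Q$ at integer distance from $a_1$. Take $\eta=1$ and $\lambda_p=\log(16N)$ for all $p$. Each segment contains at most $2k+3$ points of $P$ within distance $k+1$ of a given point. So the sum in \eqref{eq:b} is at most $\frac1{16}\sum_{k\ge0}(2k+3)e^{-k/2}<1$, and Theorem~\ref{thm:cat1} applies.
\end{proof}

We can now compare the two halves of the paper. Let $r_0(N)$ be the supremum of all $r$ such that every separable complete CAT$(0)$ space of radius at most $r$ embeds isometrically in the closed convex hull of $N$ points lying in a ball of radius $1$ of some complete CAT$(0)$ space. Define $r_{-1}(N)$ in the same way for CAT$(-1)$ spaces, but with no restriction on the position of the $N$ points.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, for every $N\ge3$, we have $r_0(N)>0$, $r_{-1}(N)>0$,
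\[
1-\frac C{\log N}\le r_0(N)\le\Big(1+\frac1{2\log N}\Big)^{-1/2}
\qquad\text{and}\qquad
\Big|r_{-1}(N)-\frac12\log\log N\Big|\le C.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:univ} applies with $R=1$ if $\kappa=0$ and $r<\gamma_N$. It applies with $R$ large if $\kappa=-1$ and $\tanh r<\gamma_N$. Since $\tanh r\le1-e^{-2r}$, the lower bounds follow from \eqref{eq:gamma}.

For the upper bounds, let $Z$ consist of countably many segments of length $r$ glued at one endpoint. The free endpoints are at mutual distance $2r$. So if finitely many balls of radius $s$, in any ambient space, cover $Z$, then $s\ge r$.

Let $\kappa=0$, $A\subseteq B(o,1)$ and $s^2=2\log N/(1+2\log N)$. By Theorem~\ref{thm:cat0}, a point of $\cconv A$ outside $B(o,s)$ is within distance $s$ of $A$. So finitely many balls of radius $s$ cover the hull. For $\kappa=-1$, use Corollary~\ref{cor:loglog} and the compactness of $\bigcup_i[a_1,a_i]$.
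\end{proof}

We finish with an application of Theorem~\ref{thm:cat1} to unbounded sets.

\begin{theorem}\label{thm:inf}
Let $X$ be a complete CAT$(-1)$ space, $o\in X$, $\alpha\in(0,2)$ and $M>0$. Suppose that, for every $r\ge0$, each $1$-separated subset of $B(o,r)$ has at most $\exp(Me^{\alpha r})$ points. Then there is a constant $C$ such that, for every set $Q$ that is star-shaped about $o$,
\[
\cconv Q\subseteq\bigcup_{p\in Q}B\big(p,\tfrac\alpha2d(o,p)+C\big).
\]
In particular, $Q$ and $\cconv Q$ have the same accumulation points in the boundary at infinity.
\end{theorem}

\begin{proof}
Let $Q_k=Q\cap B(o,k)$, and let $P$ be a maximal $1$-separated subset of $Q_k$. Take $\eta=1-\alpha/2$ and $\lambda_p=M'e^{\alpha d(o,p)}$. Then \eqref{eq:a} holds. If $M'\ge1$ is large in terms of $M$ and $\alpha$, then
\[
\sum_{p\in P}e^{-\lambda_p}\le\sum_{j\ge0}\exp\big(Me^{\alpha(j+1)}-M'e^{\alpha j}\big)\le1,
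\]
so \eqref{eq:b} holds too. Theorem~\ref{thm:cat1} gives the inclusion for $\cconv Q_k$, with a constant independent of $k$. These hulls increase and their union is dense in $\cconv Q$, so the inclusion for $Q$ follows after adding $1$ to the constant.

Suppose that $x_n\in\cconv Q$ converges to a point $\xi$ at infinity. Choose $p_n\in Q$ with $d(x_n,p_n)\le\frac\alpha2d(o,p_n)+C$. Then $d(o,p_n)\to\infty$, and $(x_n|p_n)_o\ge d(o,p_n)-d(x_n,p_n)\to\infty$. Hence $p_n\to\xi$.
\end{proof}

\begin{corollary}\label{cor:dir}
Let $X$ be a Cartan--Hadamard manifold of dimension $n\ge2$ with sectional curvature at most $-1$. Suppose that $\log\vol B(o,r)=O(e^{\alpha r})$ for some $\alpha<2$. Then every continuous function on the sphere at infinity has a unique continuous extension that is harmonic in $X$. The volume hypothesis holds if $\Ric\ge-Ce^{\beta d(o,\cdot)}$ for some $\beta<4$.
\end{corollary}

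\begin{proof}
Balls of radius $1/2$ have at least the Euclidean volume, so Theorem~\ref{thm:inf} applies. The rest is the barrier argument of Choi~\cite{Cho}. Let $\xi$ be a point at infinity and let $V$ be an open cone about $\xi$ with vertex $o$. The set $Q=X\setminus V$ is star-shaped about $o$ and does not accumulate at $\xi$. By Theorem~\ref{thm:inf}, $h=\dist(\cdot,\cconv Q)$ tends to $\infty$ at $\xi$.

Since $h$ is the distance to a convex set, $u=\sinh h$ satisfies $u''\ge u$ along geodesics~\cite{AB}. So $\Delta h\ge(n-1)\tanh h$ weakly where $h>0$. As $\tanh1>1/2$, the function $\min\{e^{-h/2},e^{-1/2}\}$ is superharmonic. It is positive, is constant outside $V$, and tends to $0$ at $\xi$. Since $V$ can be arbitrarily narrow, these functions are barriers at $\xi$, and Perron's method gives the extension. Uniqueness follows from the maximum principle.

Under the bound on the Ricci curvature, Bishop's inequality gives $\log\vol B(o,r)=O(re^{\beta r/2})$, where we may assume $\beta>0$.
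\end{proof}

\section{Perspectives}

Theorem~\ref{thm:sharp} gives the order of $1-r_0(N)$, but not the asymptotic constant. We do not know whether $(1-r_0(N))\log N$ converges. We have also left open the borderline case $\alpha=2$ of Theorem~\ref{thm:inf}.

The spaces constructed in Section~\ref{sec:emb} are singular. It would be interesting to know whether Theorem~\ref{thm:univ} has a finite-dimensional counterpart for manifolds. Can the hull of three points in a unit ball of a Cartan--Hadamard manifold contain arbitrarily many points at a fixed mutual distance, if the dimension and the curvature are allowed to vary?

\section{Conclusions}

Apart from boundedness and separability, being spanned by three points puts no restriction on the convex subsets of a complete CAT$(0)$ space. Projection methods for triangles are therefore as complicated as those for general bounded separable convex sets. What survives of the linear theory is a quantitative bound in terms of the number of points. We have found this bound up to constants, both in nonpositive and in negative curvature.

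\end{document}
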